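\documentclass[11pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\si}{\sigma}
\newcommand{\cov}{\vartriangleleft}
\newcommand{\FA}{F_n^A}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\exc}{exc}

\title[Graded conjugation-invariant sets of involutions]{A short proof of the classification of graded conjugation-invariant sets of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hansson determined which unions of conjugacy classes of involutions in the symmetric group $S_n$ are graded under the Bruhat order, and thereby proved a conjecture of Hultman. His argument rests on Incitti's classification of the covers among involutions and on the increasing and decreasing chains of Incitti's EL-labelling. We prove the whole theorem, rank function included, directly from the lifting property of $S_n$. The proof consists essentially of two short inductions. The first one alone shows that the poset of all involutions is graded and that Hultman's conjecture holds.

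\bigskip

\noindent \textbf{Keywords:} Bruhat order, involution, conjugacy class, graded poset, lifting property
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The Bruhat order on the symmetric group $S_n$ is graded, and several natural sets of involutions inherit this property. Incitti~\cite{Incitti} showed that the set $I_n$ of all involutions is graded by
\[
\rho(\si)=\frac{\inv(\si)+\exc(\si)}{2},
\]
where $\inv$ counts inversions and $\exc$ counts exceedances. Hultman~\cite{Hultman3} showed that the involutions without fixed points form a graded poset. His Conjecture~6.1 in the same paper amounts to the corresponding statement for the involutions with a single fixed point.

Hansson~\cite{Hansson} proved the conjecture as part of a complete classification. Let $A$ be a non-empty subset of $\{0,1,\ldots,n\}$ whose members are congruent to $n$ modulo $2$. Write $\FA$ for the set of involutions whose number of fixed points lies in $A$, with the Bruhat order. The purpose of this paper is to give a simpler proof of the following result.

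\begin{Thm}[{Hansson \cite[Theorem~1]{Hansson}}] \label{MT}
The poset $\FA$ is graded exactly when either $A=\{n\}$, or $A-\{n\}=\{a_1,a_1+2,\ldots,a_2\}$ and at least one of the conditions
\[
a_1 \in \{0,1\}, \qquad a_2=n-2, \qquad a_2-a_1 \geq 2
\]
holds. In the latter case, put $\delta=1$ if $n \in A$ and $\delta=0$ if not. Then each $\si \neq \id$ in $\FA$ has rank
\[
\frac{\inv(\si)+\exc(\si)-n+a_2}{2}+\delta,
\]
the identity has rank $0$ if it is present, and the rank of the poset is
\[
\frac{n^2-a_1^2}{4}-\frac{n-a_2}{2}+\delta.
\]
\end{Thm}

Hultman's conjecture is the case $A=\{1\}$.

\begin{Remark}
The statement above makes two small corrections to the one in the February 2015 version of \cite{Hansson}. The identity has to be excluded from the first formula. Also, the formula given there for the rank of the poset omits the exceedances of the greatest element; it assigns rank $1$ to the three-element chain $F_4^{\{0\}}$.
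\end{Remark}

The proof in \cite{Hansson} relies on four theorems of Incitti \cite[Theorems~5.1, 5.2, 6.2, and 7.3]{Incitti}. These divide the covers of $I_n$ into six types, give the rank function, and provide a unique increasing and a unique decreasing chain in each interval. The two chains are then compared, using the types of their covers.

Our proof uses none of these theorems, and it recovers the second along the way. It assumes only textbook facts about the Bruhat order on $S_n$. We translate an interval of $I_n$ by simple transpositions until a suitable element is in plain view, and then translate that element back. The main observation is that if each downward translation shortens the $2$-cycle through $1$ of the top element, then no element of the interval loses more than one $2$-cycle in total.

Several ingredients come from earlier work. The action of simple transpositions on involutions and its lifting property go back to Richardson and Springer~\cite{R-S1,R-S2}; we use the form given by Hultman~\cite{Hultman2}. Moving down along a descent and lifting an element back is also the method of \cite[Theorem~4.6]{Hultman3}, which is the closest precedent for our inductions. That theorem applies to $F_n^{\{0\}}$ but not to $F_n^{\{1\}}$. From Hansson we take the plan of showing that covers in $\FA$ are covers in $I_n$, the description of the extremal elements, and the intervals that witness non-gradedness. What is new is the choice of translations and the counting of $2$-cycles in Lemmas~\ref{down} and \ref{up}.

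Section~\ref{notation} fixes notation and explains how intervals are translated. Theorem~\ref{MT} is proved in Section~\ref{proof}.

\section{Notation and preliminaries} \label{notation}

A finite poset is \emph{graded} if its maximal chains all have the same length. Its \emph{rank function} then vanishes on minimal elements and increases by $1$ along covers. We write $\cov$ for the covering relation of $I_n$, and intervals $[\si,\tau]$ are always taken in $I_n$.

Let $s_i=(i,i+1)$ be the simple transpositions. Permutations are composed from right to left. The \emph{direct sum} $u \oplus v$ of $u \in S_k$ and $v \in S_l$ acts as $u$ on the first $k$ letters and as a shifted copy of $v$ on the last $l$. The statistics $\inv$, $\exc$, and $\rho$ are additive under $\oplus$.

In the \emph{Bruhat order}, $u \leq w$ if the one-line notation of $u$ can be reached from that of $w$ by repeatedly exchanging two entries that form an inversion. We use the following standard facts; see \cite[Chapter~2]{B-B}. The first two are immediate from the definition.

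\begin{itemize}
\item[(B1)] If $u<w$, then $u$ precedes $w$ lexicographically.
\item[(B2)] The permutations $u \leq w_1 \oplus w_2$ are precisely the $u_1 \oplus u_2$ with $u_1 \leq w_1$ and $u_2 \leq w_2$.
\item[(B3)] The map $w \mapsto w^{-1}$ preserves the order.
\item[(B4)] Each subword of a reduced word for $w$ has product at most $w$.
\item[(B5)] For $s=s_i$, the maps $w \mapsto \min\{w,ws\}$ and $w \mapsto \max\{w,ws\}$ preserve the order. The same holds with $sw$ in place of $ws$.
\end{itemize}

Fact (B5) restates the lifting property \cite[Proposition~2.2.7]{B-B}, which says that $u<w$, $u<us$, and $ws<w$ imply $u \leq ws$ and $us \leq w$. Indeed, given $u \leq w$, apply this to $\min\{u,us\}<\max\{w,ws\}$, and use (B3) to change sides.

An \emph{arc} of $\si \in I_n$ is a set $\{i,\si(i)\}$ with $\si(i) \neq i$. Thus $\si$ has $\exc(\si)$ arcs and $n-2\exc(\si)$ fixed points, and two involutions are conjugate if and only if they have equally many arcs. For $s=s_i$, define
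\[
\si * s=\begin{cases} \si s & \text{if $\si s=s\si$,} \\ s\si s & \text{otherwise.} \end{cases}
\]
The first case occurs when $\si$ preserves the set $\{i,i+1\}$. In both cases, $\si*s$ arises from $\si$ by interchanging the labels $i$ and $i+1$ and then possibly adding or deleting the arc $\{i,i+1\}$. Note that $(\si*s)*s=\si$.

The next lemma is known (cf.\ \cite[Lemmas~3.8 and 3.9]{Hultman2}). We include its proof.

\begin{Lemma} \label{lift}
Fix $s=s_i$. For each $\si \in I_n$, the involutions $\si$ and $\si*s$ are comparable. Call the smaller one $\si^-$ and the larger one $\si^+$. Then:
\begin{itemize}
\item[(i)] $\si=\si^-$ if and only if $\si(i)<\si(i+1)$;
\item[(ii)] $\rho(\si^+)=\rho(\si^-)+1$ and $\exc(\si^+) \geq \exc(\si^-)$;
\item[(iii)] the maps $\si \mapsto \si^-$ and $\si \mapsto \si^+$ preserve the order.
\end{itemize}
\end{Lemma}

\begin{proof}
If $\si$ commutes with $s$, then one of $\si$ and $\si*s$ fixes $i$ and $i+1$, and the other exchanges them. The latter is larger, and has one more inversion and one more arc.

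Otherwise, $s$ preserves the relative order of $\si(i)$ and $\si(i+1)$. Hence exactly one of $\si$ and $s\si s$ increases from position $i$ to position $i+1$. Say that $\si$ does. Then so does $s\si$, whence $\si<\si s$ and $s\si<s\si s$. By (B3), also $\si<s\si$ and $\si s<s\si s$. Thus $s\si s$ is larger than $\si$, and has two more inversions and equally many arcs. This proves (i) and (ii).

In both cases, these inequalities show that applying $w \mapsto \min\{w,ws\}$ and then $w \mapsto \min\{w,sw\}$ takes both $\si^-$ and $\si^+$ to $\si^-$. Likewise, the two maxima take both to $\si^+$. So (iii) follows from (B5).
\end{proof}

\begin{Lemma} \label{slide}
Let $\si \leq \tau$ in $I_n$, and let $s=s_i$. In each of the following situations, $\pi \mapsto \pi*s$ is an isomorphism from $[\si,\tau]$ onto $[\si*s,\tau*s]$.
\begin{itemize}
\item[(i)] $\tau*s<\tau$ and $\si \not\leq \tau*s$. Here $\pi*s<\pi$ for all $\pi \in [\si,\tau]$.
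\item[(ii)] $\si<\si*s$ and $\si*s \not\leq \tau$. Here $\pi<\pi*s$ for all $\pi \in [\si,\tau]$.
\end{itemize}
\end{Lemma}

\begin{proof}
In (i), we have $\tau=\tau^+$ and $\si \not\leq \tau^-$. If some $\pi \in [\si,\tau]$ satisfied $\pi=\pi^-$, we would get $\si \leq \pi^- \leq \tau^-$. So $\pi*s=\pi^-$ on $[\si,\tau]$, and in particular $\si=\si^+$. If some $\pi \in [\si^-,\tau^-]$ satisfied $\pi=\pi^+$, we would get $\si=\si^+ \leq \pi \leq \tau^-$. So $\pi*s=\pi^+$ on $[\si^-,\tau^-]$. By Lemma~\ref{lift}(iii), these are mutually inverse order-preserving maps between the two intervals. For (ii), reverse the order and interchange $+$ and $-$.
\end{proof}

We say that the interval \emph{slides down} along $s$ in situation (i), and that it \emph{slides up} in situation (ii).

\section{Proof of the main result} \label{proof}

We first locate the extremal elements of $\FA$. Next, in any interval of $I_n$, we find an element just below the top with many arcs (Lemma~\ref{down}) and an element just above the bottom with few arcs (Lemma~\ref{up}). Together they show that, in the cases listed in Theorem~\ref{MT}, no covers appear that were not already covers in $I_n$. Two examples then exclude all other cases.

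It is convenient to count arcs rather than fixed points, so let
\[
E=\{(n-a)/2 \mid a \in A\}, \qquad \text{so that} \qquad \FA=\{\si \in I_n \mid \exc(\si) \in E\}.
\]
For $0 \leq m \leq n/2$, let $\omega_m$ be the involution with arcs $\{i,n+1-i\}$, $1 \leq i \leq m$. Part (i) of the following lemma is a special case of a result of Springer \cite[Proposition~3.3]{Springer}.

\begin{Lemma} \label{ends}
Let $\si \in I_n$ have $m$ arcs.
\begin{itemize}
\item[(i)] If no $s=s_i$ satisfies $s\si s<\si$, then all arcs of $\si$ have the form $\{i,i+1\}$.
\item[(ii)] If no $s=s_i$ satisfies $s\si s>\si$, then $\si=\omega_m$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Suppose $\si(h)=j \geq h+2$, with $h$ minimal. Then $\si$ preserves $\{1,\ldots,h-1\}$, so $\si(j-1)>h=\si(j)$. As $\si$ does not commute with $s=s_{j-1}$, Lemma~\ref{lift} gives $s\si s<\si$.

(ii) By Lemma~\ref{lift}, $\si(i)<\si(i+1)$ can only hold if both $i$ and $i+1$ are fixed. Suppose $\si \neq \id$. The first point moved by $\si$ must be $1$, since otherwise this rule fails just before it. Moreover, $\si(1)=n$, since otherwise the rule fails at $i=\si(1)$. Now repeat the argument on $\{2,\ldots,n-1\}$.
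\end{proof}

\begin{Prop} \label{extreme}
The greatest element of $\FA$ is $\omega_{\max E}$, and every minimal element $\si$ of $\FA$ has $\rho(\si)=\min E$.
\end{Prop}

\begin{proof}
Since $\FA$ is closed under conjugation, Lemma~\ref{ends} applies to its maximal and minimal elements. Note also that deleting an arc lowers an involution. Hence a maximal element is some $\omega_m$, and $m=\max E$ because $\omega_0<\omega_1<\cdots$. A minimal element $\si$ is a product of disjoint simple transpositions, so $\rho(\si)=\exc(\si)$. This number is $\min E$, as otherwise we could delete arcs to reach a smaller element of $\FA$.
\end{proof}

The following lemma is the heart of the proof.

\begin{Lemma} \label{down}
If $\si<\tau$ in $I_n$, then there is a $\pi \in [\si,\tau]$ with $\rho(\pi)=\rho(\tau)-1$,
\[
|\exc(\pi)-\exc(\tau)| \leq 1, \quad \text{and} \quad \exc(\pi) \geq \min\{\exc(\si),\exc(\tau)\}.
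\]
\end{Lemma}

\begin{proof}
We use induction on $n$; for $n \leq 1$ there is nothing to prove. If $\tau(1)=1$, then by (B2) we may delete the letter $1$ from both $\si$ and $\tau$ and apply the induction hypothesis. So let $j=\tau(1) \geq 2$.

For any $\pi \in I_n$, put $\pi_j=\pi$ and $\pi_l=\pi_{l+1}*s_l$ for $l=j-1,\ldots,2$. Then $\tau_j>\tau_{j-1}>\cdots>\tau_2$ are all conjugate, and $\tau_l$ has the arc $\{1,l\}$. Slide $[\si,\tau]$ down along $s_{j-1},s_{j-2},\ldots,s_2$ for as long as Lemma~\ref{slide} permits. We obtain an isomorphism $\pi \mapsto \pi_k$ from $[\si,\tau]$ onto $[\si_k,\tau_k]$ that lowers $\rho$ by the constant $j-k$. Here either $k=2$, or $k \geq 3$ and $\si_k \leq \tau_{k-1}$.

Let $c_l$ count the arcs that do not contain $l$. For every $\pi \in [\si,\tau]$,
\begin{equation} \label{count}
\exc(\pi_k) \leq \exc(\pi) \leq c_k(\pi_k)+1.
\end{equation}
The first inequality follows from Lemma~\ref{lift}(ii). For the second, recall that the step from $\pi_{l+1}$ to $\pi_l$ interchanges the labels $l$ and $l+1$, and otherwise affects only the arc $\{l,l+1\}$. Hence $c_{l+1}(\pi_{l+1})=c_l(\pi_l)$, and so $c_k(\pi_k)=c_j(\pi) \geq \exc(\pi)-1$.

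\textbf{Case 1:} $k \geq 3$. Take the $\pi \in [\si,\tau]$ with $\pi_k=\tau_{k-1}$. Then $\rho(\pi)=\rho(\tau)-1$. Since $\exc(\pi_k)=\exc(\tau)$, \eqref{count} gives $\exc(\tau) \leq \exc(\pi) \leq \exc(\tau)+1$.

\textbf{Case 2:} $k=2$. By (B2), $\tau_2=21 \oplus \beta$ and $\si_2=\varepsilon \oplus \alpha$, where $\varepsilon \in \{12,21\}$ and $\alpha \leq \beta$ in $I_{n-2}$. By \eqref{count},
\[
\exc(\tau)=\exc(\beta)+1 \quad \text{and} \quad \exc(\alpha) \leq \exc(\si) \leq \exc(\alpha)+1.
\]
If $\alpha=\beta$, then $\varepsilon=12$, and $\pi=\si$ has the required properties. If $\alpha<\beta$, let $\gamma \in [\alpha,\beta]$ be given by the induction hypothesis, and take the $\pi \in [\si,\tau]$ with $\pi_2=21 \oplus \gamma$. Then $\rho(\pi)=\rho(\tau)-1$, and $\exc(\pi)=\exc(\gamma)+1$ by \eqref{count}. Therefore $|\exc(\pi)-\exc(\tau)|=|\exc(\gamma)-\exc(\beta)| \leq 1$ and
\[
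\exc(\pi) \geq \min\{\exc(\alpha)+1,\exc(\beta)+1\} \geq \min\{\exc(\si),\exc(\tau)\}. \qedhere
\]
\end{proof}

\begin{Example}
Let $\si=21435$ and $\tau=42513$, so that $j=4$. The interval slides down along $s_3$ to $[\si_3,\tau_3]=[21345,32154]$. There it stops, because $\si_3 \leq \tau_2=21354$. Translating $\tau_2$ back gives $\pi=21354*s_3=21543$, which, like $\si$ and $\tau$, has one fixed point.
\end{Example}

When $\si \cov \tau$, the element $\pi$ in Lemma~\ref{down} can only be $\si$. This gives the following two facts, first proved in \cite{Incitti}.

\begin{Cor} \label{step}
If $\si \cov \tau$, then $\rho(\tau)=\rho(\si)+1$ and $|\exc(\tau)-\exc(\si)| \leq 1$.
\end{Cor}

In particular, $\rho$ is strictly increasing on $I_n$, and
\begin{equation} \label{lip}
|\exc(\tau)-\exc(\si)| \leq \rho(\tau)-\rho(\si) \quad \text{whenever $\si \leq \tau$.}
\end{equation}

\begin{Lemma} \label{up}
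Let $\si<\tau$ in $I_n$, and suppose that some arc of $\si$ is not an arc of $\tau$. Then there is a $\pi \in [\si,\tau]$ with $\rho(\pi)=\rho(\si)+1$ and $\exc(\pi) \leq \exc(\si)$.
\end{Lemma}

\begin{proof}
We use downward induction on $\rho(\si)$. By (B1), an involution above $\omega_m$ begins with $n,n-1,\ldots,n-m+1$, so it has all the arcs of $\omega_m$. Hence $\si$ is not of the form $\omega_m$, and Lemma~\ref{ends}(ii) gives an $s=s_i$ with $\si<s\si s=\si*s$. If $s\si s \leq \tau$, take $\pi=s\si s$.

Otherwise, $[\si,\tau]$ slides up to $[s\si s,\tau*s]$. Let $t$ be an arc of $\si$ but not of $\tau$. Then $s(t)$ is an arc of $s\si s$ but not of $s\tau s$. Also $s(t) \neq \{i,i+1\}$, since $\si$ does not commute with $s$. So $s(t)$ is not an arc of $\tau*s$, and the induction hypothesis applies to the new interval. Write the element it provides as $\pi*s$ with $\pi \in [\si,\tau]$. Then $\rho(\pi)=\rho(\si)+1$ and
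\[
\exc(\pi) \leq \exc(\pi*s) \leq \exc(s\si s)=\exc(\si). \qedhere
\]
\end{proof}

For integers $p$ and $q$, let $G_{p,q}=\{\si \in I_n \mid p \leq \exc(\si) \leq q\}$. We allow $q>n/2$.

\begin{Prop} \label{band}
If $p<q$, then every cover in $G_{p,q}$ is a cover in $I_n$.
\end{Prop}

\begin{proof}
Let $\tau$ cover $\si$ in $G_{p,q}$, so that $[\si,\tau] \cap G_{p,q}=\{\si,\tau\}$.

Suppose first that $\exc(\si) \neq \exc(\tau)$, and take a saturated chain from $\si$ to $\tau$ in $I_n$. Along it, $\exc$ changes by at most $1$ at a time. So there are two consecutive elements whose numbers of arcs both lie weakly between $\exc(\si)$ and $\exc(\tau)$. They belong to $G_{p,q}$, and hence they are $\si$ and $\tau$.

Now suppose that $\exc(\si)=\exc(\tau)=m$. If $m<q$, the element $\pi$ of Lemma~\ref{down} has $m$ or $m+1$ arcs. Thus it lies in $G_{p,q}$, and $\pi=\si$. If $m=q$, then $m>p$. Lemma~\ref{up} applies, because $\si$ and $\tau$ are distinct and have equally many arcs. By \eqref{lip}, the resulting $\pi$ has $m$ or $m-1$ arcs. Thus it lies in $G_{p,q}$, and $\pi=\tau$. Either way $\rho(\tau)=\rho(\si)+1$, whence $\si \cov \tau$.
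\end{proof}

We turn to the posets that are not graded. Up to the order of the summands, the involutions below appear in \cite[Section~3]{Hansson}. Comparing ranks within a conjugacy class saves us from constructing a second chain in each example.

\begin{Prop} \label{not}
In each of the following cases, $\FA$ is not graded.
\begin{itemize}
\item[(i)] There are consecutive members $p<q$ of $E$ with $p \geq 1$ and $q-p \geq 2$.
\item[(ii)] $E-\{0\}=\{p\}$, where $2 \leq p<\lfloor n/2 \rfloor$.
\end{itemize}
\end{Prop}

\begin{proof}
Suppose that $\FA$ is graded, with rank function $r$. If $\si \in \FA$ and $s=s_i$, then $\si$ and $s\si s$ are equal or form a cover in $I_n$, and so in $\FA$. Hence $r-\rho$ takes the same value on both. Since the $s_i$ generate $S_n$,
\begin{equation} \label{class}
r(\tau)-r(\si)=\rho(\tau)-\rho(\si) \quad \text{for all conjugate $\si,\tau \in \FA$.}
\end{equation}

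(i) Put $d=q-p$. Since $2q \leq n$, there is an $\eta \in I_{n-2d-2}$ with $p-1$ arcs. With first summands in $S_{2d+2}$, let
\[
\si=s_1 \oplus \eta, \qquad \pi=s_1s_3 \cdots s_{2d+1} \oplus \eta, \qquad \tau=(1,2d+2) \oplus \eta.
\]
The word $s_1s_2 \cdots s_{2d+1} \cdots s_2s_1$ is reduced for $(1,2d+2)$, so $\si<\pi<\tau$ by (B2) and (B4). These involutions have $p$, $q$, and $p$ arcs, and the values of $\rho$ on their first summands are $1$, $d+1$, and $2d+1$. Let $\xi \in I_n$ lie strictly between $\si$ and $\pi$, or strictly between $\pi$ and $\tau$. By \eqref{lip}, $\exc(\xi)$ differs from each of $p$ and $q$ by less than $d$. Thus $p<\exc(\xi)<q$, and $\xi \notin \FA$. It follows that $r(\tau)-r(\si)=2$, whereas $\rho(\tau)-\rho(\si)=2d \geq 4$. This contradicts \eqref{class}.

(ii) Since $2p+2 \leq n$, there is an $\eta \in I_{n-6}$ with $p-2$ arcs. Let
\[
\si=2143 \oplus 12 \oplus \eta \qquad \text{and} \qquad \tau=4231 \oplus 21 \oplus \eta,
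\]
both of which have $p$ arcs. We have $2143<4231$, and the values of $\rho$ are $2$ and $3$, so this is a cover in $I_4$. By (B2), the only other elements of $[\si,\tau]$ are $2143 \oplus 21 \oplus \eta$ and $4231 \oplus 12 \oplus \eta$. They have $p+1$ and $p-1$ arcs, so neither belongs to $\FA$. Hence $r(\tau)-r(\si)=1$, whereas $\rho(\tau)-\rho(\si)=2$. Again this contradicts \eqref{class}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{MT}]
The case $A=\{n\}$ is trivial. Otherwise, let $a_1$ and $a_2$ be the least and greatest members of $A-\{n\}$, and put $p=(n-a_2)/2$ and $q=(n-a_1)/2$. The condition in the theorem says that $E-\{0\}=\{p,p+1,\ldots,q\}$ and that $q=\lfloor n/2 \rfloor$, $p=1$, or $p<q$. If it fails, then Proposition~\ref{not} shows that $\FA$ is not graded.

Suppose that it holds, and let $P=F_n^{A-\{n\}}=G_{p,q}$. Every cover in $P$ is a cover in $I_n$. For $p<q$, this is Proposition~\ref{band}. For $p=q=\lfloor n/2 \rfloor$, it follows from the same proposition because $P=G_{p,p+1}$. For $p=q=1$, it follows because $P$ is $G_{0,1}$ with its least element removed.

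By Proposition~\ref{extreme} and Corollary~\ref{step}, each maximal chain of $P$ therefore starts at an element with $\rho=p$, raises $\rho$ by $1$ at every step, and ends at $\omega_q$. So $P$ is graded with rank function $\rho-p$. If $n \in A$, then $\FA$ is obtained by adjoining the least element $\id$ to $P$, which preserves gradedness and adds $1$ to the rank of each element of $P$. This proves the first formula.

Finally, every pair of positions is an inversion of $\omega_q$, except for the pairs among its $a_1$ fixed points. Hence
\[
\rho(\omega_q)=\frac12\left(\binom{n}{2}-\binom{a_1}{2}+\frac{n-a_1}{2}\right)=\frac{n^2-a_1^2}{4},
\]
and $\FA$ has rank $\rho(\omega_q)-p+\delta$, as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B-B} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, New York, 2005.
\bibitem{Hansson} M.~Hansson, The Bruhat order on conjugation-invariant sets of involutions in the symmetric group, arXiv:1502.03598 (2015). Extended abstract in \emph{DMTCS Proc.}, FPSAC 2015, 547--558.
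\bibitem{Hultman2} A.~Hultman, The combinatorics of twisted involutions in Coxeter groups, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2787--2798.
\bibitem{Hultman3} A.~Hultman, Twisted identities in Coxeter groups, \emph{J. Algebraic Combin.} \textbf{28} (2008), 313--332.
\bibitem{Incitti} F.~Incitti, The Bruhat order on the involutions of the symmetric group, \emph{J. Algebraic Combin.} \textbf{20} (2004), 243--261.
\bibitem{R-S1} R.~W.~Richardson and T.~A.~Springer, The Bruhat order on symmetric varieties, \emph{Geom. Dedicata} \textbf{35} (1990), 389--436.
\bibitem{R-S2} R.~W.~Richardson and T.~A.~Springer, Complements to: The Bruhat order on symmetric varieties, \emph{Geom. Dedicata} \textbf{49} (1994), 231--238.
\bibitem{Springer} T.~A.~Springer, Some results on algebraic groups with involutions, in \emph{Algebraic groups and related topics}, Adv. Stud. Pure Math., vol.~6, North-Holland, Amsterdam, 1985, 525--543.
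\end{thebibliography}

\end{document}
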